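# The Sharp Growth of Entire Functions with Prescribed Zeros of Infinite Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence with infinite exponent of convergence has no canonical product of finite genus, and one asks how slowly an entire function with exactly these zeros can grow. Bergweiler and Miles showed that the function can be chosen so that $\liminf \log M(r,f)/n(r)$ is bounded in terms of the growth index $\mu$ of the sequence. We determine the optimal bound for every $\mu$: it is the norm of the integral operator with kernel $1/(1-(x-y)^2)$ on $(0,1/\mu)$. We also solve the corresponding problems for the Nevanlinna characteristic. The optimal bound for $\liminf T(r,f)/n(r)$ is $1/4$, and the optimal bound for the deficiency of the value $0$ is $1/(2\mu^2-1)$. The proofs reduce each question to an optimization problem for logarithmic potentials on one circle, which we solve exactly.

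## 1. Introduction

### 1.1. Main Results and Consequences

Jensen's formula says that an entire function with many zeros must be large. The converse question is how small the function can be kept once its zeros are prescribed. This paper gives sharp answers when the zeros have infinite exponent of convergence.

Let $Z=(a_k)$ be a sequence of nonzero complex numbers tending to infinity, with repetitions allowed. Write
$$n(r)=\#\{k:|a_k|\le r\},\qquad N(r)=\int_0^r\frac{n(t)}{t}\,dt .$$
We say that $Z$ has *infinite exponent* if $\limsup_{r\to\infty}\log n(r)/\log r=\infty$. In this case its *index* is
$$\mu:=\limsup_{r\to\infty}\frac{\log\log n(r)}{\log\log r}\in[1,\infty].$$
For $0<a\le1$ we define
$$\Lambda(a):=\sup\Big\{\int_0^a\!\!\int_0^a\frac{\phi(x)\phi(y)}{1-(x-y)^2}\,dx\,dy\ :\ \phi\ge0,\ \int_0^a\phi^2=1\Big\},\tag{1.1}$$
and we put $\Lambda(0)=0$. With $M(r,f)=\max_{|z|=r}|f(z)|$, our main result reads as follows.

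**Theorem 1.1 (Sharp Bound for the Maximum Modulus).** *Let $Z$ have infinite exponent and index $\mu$. There is an entire function $f$ whose zero sequence is exactly $Z$ and which satisfies*
$$\liminf_{r\to\infty}\frac{\log M(r,f)}{n(r)}\le\Lambda(1/\mu).\tag{1.2}$$
*The bound is sharp. For each $\mu\in[1,\infty)$ there is a sequence of positive numbers, with infinite exponent and index $\mu$, such that the lower limit in (1.2) is at least $\Lambda(1/\mu)$ for every entire function with these zeros.*

The best earlier bound known to us is due to Miles [Mi02], who obtained
$$\min\Big(\pi+\log2,\ \log\frac{\mu+1}{\mu-1}\Big)\tag{1.3}$$
in place of $\Lambda(1/\mu)$. We show in the Appendix that
$$\Lambda(1/\mu)\le\frac12\log\frac{\mu+1}{\mu-1},\qquad \frac\pi2\le\Lambda(1)\le\frac{\pi}{\sqrt3}<1.82 .$$
Hence the sharp constant is at most half of (1.3) for every $\mu$. In particular, the absolute constant $\pi+\log2\approx3.83$ is replaced by $\Lambda(1)$, which cannot be lowered.

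For the Nevanlinna characteristic $T(r,f)$ the sharp constants are elementary, and poles can be prescribed as well. A *divisor* is a sequence $Z=(a_k)$ as above together with signs $\epsilon_k=\pm1$, where equal points carry equal signs. A meromorphic function *has this divisor* if its zeros are the $a_k$ with $\epsilon_k=1$ and its poles are the $a_k$ with $\epsilon_k=-1$, counted with multiplicity. The quantities $n$, $N$ and $\mu$ are defined by counting all points, regardless of sign.

**Theorem 1.2 (Sharp Bound for the Characteristic).** *Every divisor with infinite exponent is the divisor of a meromorphic function $f$ with*
$$\liminf_{r\to\infty}\frac{T(r,f)}{n(r)}\le\frac14 .$$
*If $\mu>1$, then $1/4$ can be replaced by $0$. For $\mu=1$ the constant $1/4$ is sharp, already for entire functions with positive zeros.*

Our third theorem concerns the ratio studied in Nevanlinna's problem on zeros and poles. Recall that the deficiency of $0$ is $\delta(0,f)=1-\limsup N(r,0,f)/T(r,f)$.

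**Theorem 1.3 (Sharp Bound for the Deficiency).** *Every divisor with infinite exponent and index $\mu$ is the divisor of a meromorphic function $f$ with*
$$\limsup_{r\to\infty}\frac{N(r,0,f)+N(r,\infty,f)}{T(r,f)}\ge 1-\frac1{2\mu^2-1}.$$
*In particular, every sequence with infinite exponent and index $\mu$ is the zero sequence of an entire function with*
$$\delta(0,f)\le\frac1{2\mu^2-1}.$$
*Both bounds are sharp. For each $\mu\in[1,\infty)$ there is a sequence of positive numbers, with infinite exponent and index $\mu$, such that $\delta(0,f)\ge1/(2\mu^2-1)$ for every entire function with these zeros.*

When $\mu=\infty$ we read $1/\mu$ and $1/(2\mu^2-1)$ as $0$, and sharpness is trivial. So any sequence of infinite index, however its arguments are distributed, is the zero sequence of an entire function for which $0$ is not deficient. No finite index has this property.

### 1.2. Questions and History

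Suppose first that the exponent of convergence $\rho$ is finite and not an integer. The natural function with the given zeros is then the canonical product. Pólya and Valiron proved that $\liminf\log M(r,f)/n(r)$ is finite for this function, with sharp bound $\pi/\sin\pi\rho$ when $\rho<1$. Nevanlinna asked for the sharp lower bound of $\limsup (N(r,0,f)+N(r,\infty,f))/T(r,f)$. Edrei and Fuchs [EF] found it for $\rho<1$, and Miles and Shea [MS] gave an estimate for all $\rho$. See [GO], [Mi09] and [HL, Problems 1.7 and 1.8]. We do not settle these finite order problems for $\rho>1$.

For infinite exponent there is no distinguished product, and the choice of $f$ becomes part of the problem. Bergweiler studied this setting in [B92, B94], and Miles [Mi02] strengthened Bergweiler's results to (1.3). Theorem 1.1 completes this line of work by identifying the constant. Theorems 1.2 and 1.3 are its counterparts for $T(r,f)$, and we know of no earlier sharp results of this kind.

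Theorem 1.3 is also related to a question of Edrei, Fuchs and Hellerstein. They proved in [EFH] that an entire function of finite order greater than $2$ with real zeros has $\delta(0,f)>0$. They asked whether this persists for infinite order [HL, Problem 1.12], and Miles [Mi79] showed that it does not. Theorem 1.3 gives the exact size of the deficiency that prescribed zeros of a given index can force.

### 1.3. Methods

#### 1.3.1. Forced and Free Coefficients

Like [RT], [MS] and [Mi02], we work with the Fourier coefficients of $\log|f|$ on circles. Multiplying $f$ by the exponential of a polynomial can change any nonconstant coefficient. However, a change of size $n(r)$ in the $m$-th coefficient on $|z|=r$ produces a change of size $n(r)r^{-m}$ near the origin. So the coefficients with $|m|$ below $K\approx\log n(r)/\log r$ are forced by the zeros, and those above $K$ are free.

#### 1.3.2. Optimization over a Circle

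We must therefore choose the free coefficients of a logarithmic potential so as to minimize its maximum or its $L^1$ norm. After relaxing from functions to measures, both problems have exact solutions.

For the maximum, the optimal profile is a constant minus a positive measure, and the constant is the top eigenvalue of a Toeplitz matrix. This is the Carathéodory–Toeplitz theorem. For the $L^1$ norm we use the convexity of $m\mapsto\sinh(ms)/m$ and an interpolation formula of M. Riesz type. In both problems, zeros on a single ray are the worst case.

#### 1.3.3. From Discrete to Continuous

At suitable radii, which are one-sided Pólya peaks, the forced coefficients are essentially bounded by $n(r)\lambda/(\lambda^2-m^2)$ with $\lambda\approx\mu K$. Summing these bounds over $|m|\le K$ gives the logarithm in (1.3). Taking the norm of the Toeplitz matrix instead gives $\Lambda(1/\mu)$ as $K\to\infty$.

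### 1.4. Notations and Preliminaries

For a function $u$ and a measure $\omega$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ we write
$$\hat u(m)=\frac1{2\pi}\int u e^{-im\theta}d\theta,\qquad \|u\|_1=\frac1{2\pi}\int|u|\,d\theta,\qquad \hat\omega(m)=\int e^{-im\theta}d\omega .$$
The total variation of $\omega$ is $\|\omega\|$. Matrices carry the Euclidean operator norm. We often use the fact that $|A_{jk}|\le B_{jk}$ for all $j,k$ implies $\|A\|\le\|B\|$.

Given a divisor and $r>0$, put $s_k=\log(r/|a_k|)$ and $\theta_k=\arg a_k$. For $m\in\mathbb Z$ define
$$b_m(r)=\sum_{|a_k|\le r}\epsilon_ke^{-im\theta_k}\frac{\sinh ms_k}{m},\qquad S_m(r)=\sum_{|a_k|\le r}\frac{\sinh ms_k}{m},$$
where $\sinh(ms)/m$ means $s$ when $m=0$. Then $|b_m|\le S_m=S_{-m}$ and $S_0=N$. We write $\mathbf S_K(r)$ for the matrix $(S_{j-k}(r))_{0\le j,k\le K}$. If all $|a_k|\ge1$ and $r=e^L$, integration by parts gives
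$$S_m(r)=\int_0^L\cosh(ms)\,n(e^{L-s})\,ds=N(r)+m\int_0^L\sinh(ms)\,N(e^{L-s})\,ds.\tag{1.4}$$

Let $f$ be meromorphic with $f(0)=1$, and suppose that its divisor agrees with the given one in $|z|\le r$. Write $\log f(z)=\sum_{m\ge1}\alpha_mz^m$ near $0$, and $u(\theta)=\log|f(re^{i\theta})|$. Jensen's formula and F. Nevanlinna's formulas (see [RT]) state that
$$\hat u(0)=b_0(r),\qquad \hat u(m)=\tfrac12\alpha_mr^m+b_m(r)\quad(m\ge1).\tag{1.5}$$
Since $2u^+=|u|+u$, it follows that
$$T(r,f)=\tfrac12\big(\|u\|_1+N(r)\big).\tag{1.6}$$

We let $\mathcal F(r)$ be the class of functions
$$F(z)=e^{h(z)}\prod_{|a_k|\le r}(1-z/a_k)^{\epsilon_k},\qquad h\text{ a polynomial with }h(0)=0 .$$
The subclass $\mathcal F_K(r)$ consists of those $F$ with $\alpha_1=\dots=\alpha_K=0$. A radius $r$ is *regular* if no $a_k$ has modulus $r$.

### 1.5. Organization of Contents

Section 2 solves the two optimization problems on a fixed circle. Section 3 selects the radii, and Section 4 compares the resulting matrices with (1.1). Section 5 builds the function $f$ and proves the existence statements. Section 6 constructs the extremal sequences and completes the proofs. The Appendix contains the properties of $\Lambda$.

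## 2. An Optimization Problem over a Circle

Throughout this section the radius $r$ and an integer $K\ge1$ are fixed. We prove the following.

**Theorem 2.1.** *Let $\eta>0$.*

*(i) If $r$ is regular and all $\epsilon_k=1$, there is $F\in\mathcal F_K(r)$ with $\log M(r,F)\le\|\mathbf S_K(r)\|+\eta$.*

*(ii) If $r$ is regular, there is $F\in\mathcal F_K(r)$ with $\|\log|F(re^{i\theta})|\|_1\le S_K(r)+\eta$.*

*(iii) Suppose that all $a_k>0$ and all $\epsilon_k=1$. Let $f$ be entire, with $f(0)=1$ and with the given zeros in $|z|\le r$. Put $\Delta=\frac12\max_{1\le m\le K}|\alpha_m|r^m$. Then*
$$\log M(r,f)\ge\|\mathbf S_K(r)\|-(K+1)\Delta,\qquad \|\log|f(re^{i\theta})|\|_1\ge S_K(r)-\Delta .$$

Part (iii) with $\Delta=0$ shows that (i) and (ii) are optimal for positive zeros. We prove (iii) at once, and (i) and (ii) in Sections 2.2 and 2.3.

*Proof of Theorem 2.1(iii).* Let $u=\log|f(re^{i\theta})|$. Here $b_m=S_m$, so (1.5) gives $|\hat u(m)-S_m|\le\Delta$ for $|m|\le K$. The second inequality follows from $\|u\|_1\ge|\hat u(K)|$.

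For every polynomial $p$ of degree at most $K$ we have
$$\int u\,|p(e^{i\theta})|^2d\theta\le\log M(r,f)\int|p(e^{i\theta})|^2d\theta .$$
Hence the largest eigenvalue of $(\hat u(j-k))_{0\le j,k\le K}$ is at most $\log M(r,f)$. This matrix differs from $\mathbf S_K$ by at most $(K+1)\Delta$ in norm. Finally, $\mathbf S_K$ is symmetric with nonnegative entries, so its largest eigenvalue is its norm. ∎

### 2.1. From Measures to Functions

We first show that any measure with the correct low coefficients can be realized after smoothing. For a real measure $U$ on $\mathbb T$ and $0<\varrho<1$, let $U_\varrho=\sum_m\varrho^{|m|}\hat U(m)e^{im\theta}$ be its Poisson integral.

**Lemma 2.2.** *Let $r$ be regular, and let $U$ be a real measure with $\hat U(m)=b_m(r)$ for $|m|\le K$. For each $\eta>0$ there are $\varrho\in(0,1)$ and $F\in\mathcal F_K(r)$ such that $\big|\log|F(re^{i\theta})|-U_\varrho(\theta)\big|\le\eta$ for all $\theta$.*

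*Proof.* The real function
$$V=U_\varrho+\sum_{|m|\le K}(1-\varrho^{|m|})\,b_me^{im\theta}$$
is smooth and has $\hat V(m)=b_m$ for $|m|\le K$. Choose $\varrho$ so close to $1$ that $|V-U_\varrho|\le\eta/2$.

Let $\Pi(z)=\prod_{|a_k|\le r}(1-z/a_k)^{\epsilon_k}$. The function $V-\log|\Pi(re^{i\theta})|$ is smooth because $r$ is regular, and it has mean zero by (1.5). Take a Fourier partial sum of order at least $K$ that approximates it uniformly within $\eta/2$. This partial sum equals $\operatorname{Re}h(re^{i\theta})$ for a polynomial $h$ with $h(0)=0$.

Put $F=e^h\Pi$. Then $\log|F(re^{i\theta})|$ is within $\eta/2$ of $V$, and its Fourier coefficients equal $b_m$ for $|m|\le K$. By (1.5), $\alpha_1=\dots=\alpha_K=0$. ∎

### 2.2. Minimizing the Maximum

We use the Carathéodory–Toeplitz theorem [GS] in the following form. If $(t_{j-k})_{0\le j,k\le K}$ is a positive semidefinite Hermitian matrix, then there is a nonnegative measure $\omega$ on $\mathbb T$ with $\hat\omega(m)=t_m$ for $|m|\le K$.

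*Proof of Theorem 2.1(i).* Let $c=\|\mathbf S_K\|$. The Hermitian matrix $B=(b_{j-k})_{0\le j,k\le K}$ has $\|B\|\le c$, so $cI-B$ is positive semidefinite. Let $\omega\ge0$ be the corresponding measure, and put $U=c\,d\theta/2\pi-\omega$. Then $\hat U(m)=b_m$ for $|m|\le K$, and $U_\varrho\le c$ for every $\varrho$. Lemma 2.2 gives the required $F$. ∎

### 2.3. Minimizing the $L^1$ Norm via Convexity

The next lemma is a classical variant of M. Riesz's interpolation formula; compare [Bo, Chapter 11]. We include its short proof.

**Lemma 2.3.** *Let $\varphi$ be even, nonnegative and convex on $\{-K,\dots,K\}$. There is a real measure $\omega$ on $\mathbb T$ with $\hat\omega(m)=\varphi(m)$ for $|m|\le K$ and $\|\omega\|=\varphi(K)$.*

*Proof.* Let
$$\omega=\sum_{j=0}^{2K-1}w_j\delta_{j\pi/K},\qquad w_j=\frac1{2K}\sum_{m=-K+1}^K\varphi(m)e^{imj\pi/K}.$$
Discrete Fourier inversion and $\varphi(-K)=\varphi(K)$ give $\hat\omega(m)=\varphi(m)$ for $|m|\le K$. Shifting the summation index by $K$ modulo $2K$, we get
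$$(-1)^jw_j=\frac1{2K}\sum_{l=-K+1}^K\varphi(K-|l|)\,e^{-ilj\pi/K}.$$
The sequence $l\mapsto\varphi(K-l)$ is convex and nonincreasing on $\{0,\dots,K\}$. Therefore
$$\varphi(K-|l|)=\varphi(0)+\sum_{p=1}^K\gamma_p\,(p-|l|)_+\qquad\text{with all }\gamma_p\ge0 .$$
The constant term contributes $\varphi(0)$ to $(-1)^jw_j$ when $j=0$, and nothing otherwise. Each remaining term contributes a nonnegative multiple of a Fejér kernel. Thus $(-1)^jw_j\ge0$, and $\|\omega\|=\sum_j(-1)^jw_j=\hat\omega(K)=\varphi(K)$. ∎

*Proof of Theorem 2.1(ii).* For $s\ge0$, the function $m\mapsto\sinh(ms)/m$ is a power series in $m^2$ with nonnegative coefficients. It is therefore even, nonnegative and convex. For each $k$ with $|a_k|\le r$, apply Lemma 2.3 with $s=s_k$, rotate the resulting measure by $\theta_k$, and multiply it by $\epsilon_k$.

The sum $U$ of these measures has $\hat U(m)=b_m$ for $|m|\le K$, and $\|U\|\le S_K$. Since $\|U_\varrho\|_1\le\|U\|$, Lemma 2.2 finishes the proof. ∎

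## 3. Choice of Radii

We now look for radii at which the forced coefficients are as small as the index allows, while the remaining coefficients can be changed at negligible cost near the origin. In this section the divisor has infinite exponent and index $\mu$, and all $|a_k|\ge e$. The letter $X$ denotes either $n$ or $N$.

**Theorem 3.1.** *Let $1<\tau<\mu$, or let $0<\tau<1$ and $X=n$. There is a sequence of triples $(r,K,Y)$, with $r$ regular, $K$ an integer and $r,K\to\infty$, which has the following properties. Here*
$$\lambda=K+\tau\ \text{ if }\tau<1,\qquad \lambda=\tau K\ \text{ if }\tau>1 .$$

*(i) $\frac12r^K\le Y\le r^{K+1}$ and $Y\le X(r)$.*

*(ii) $S_m(r)\le m\,e^{o(K)}r^m$, uniformly for $m>K$.*

*(iii) If $X=n$, then $S_m(r)\le Y\Big(\dfrac{\lambda}{\lambda^2-m^2}+\dfrac2{K^3}\Big)$ for $|m|\le K$.*

*(iv) If $X=N$, then $S_K(r)\le Y\Big(\dfrac{\tau^2}{\tau^2-1}+\dfrac2{K^2}\Big)$.*

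The radii are found where $\log X$ first reaches a convex barrier, as described in the next lemma.

**Lemma 3.2.** *Under the same assumptions there is a sequence of triples $(L,K,Y)$ with $L,K\to\infty$ such that*
$$e^{KL}\le Y\le e^{(K+1)L},\qquad Y\le X(e^L),\quad\text{with }Y=X(e^L)\text{ if }X=N,\tag{3.1}$$
$$X(e^{L-s})\le Y\Big(e^{-\lambda s}+\frac{e^{-Ks}}{LK^3}\Big)\qquad(0<s\le L),\tag{3.2}$$
$$\int_0^Le^{-(K+1)t}X(e^t)\,dt\le e^{o(K)}.\tag{3.3}$$

We deduce the theorem first, and prove the lemma in Sections 3.1 and 3.2.

*Proof of Theorem 3.1.* Insert (3.2) into (1.4). For $X=n$ and $|m|\le K$ we use $\int_0^\infty\cosh(ms)e^{-\lambda s}ds=\lambda/(\lambda^2-m^2)$ and $\cosh(ms)\le e^{Ks}$. This gives
$$S_m(e^L)\le Y\Big(\frac\lambda{\lambda^2-m^2}+\frac1{K^3}\Big).$$
For $X=N$ we use $\int_0^\infty\sinh(Ks)e^{-\lambda s}ds=K/(\lambda^2-K^2)$ and $\sinh(Ks)\le e^{Ks}$. This gives
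$$S_K(e^L)\le Y\Big(1+\frac{K^2}{\lambda^2-K^2}+\frac1{K^2}\Big)=Y\Big(\frac{\tau^2}{\tau^2-1}+\frac1{K^2}\Big).$$

Each $S_m$ is continuous and $X$ is nondecreasing. Hence (i), (iii) and (iv) hold for every regular $r$ that is larger than $e^L$ and sufficiently close to it. We may also require that
$$I:=\int_0^{\log r}e^{-(K+1)t}X(e^t)\,dt\le e^{o(K)}+1,$$
and that $N(r)\le2Y$ when $X=N$.

For $m>K$, formula (1.4) gives $r^{-m}S_m(r)\le I$ when $X=n$. When $X=N$ it gives $r^{-m}S_m(r)\le r^{-m}N(r)+mI\le2+mI$. This proves (ii). ∎

### 3.1. Linear Barrier

*Proof of Lemma 3.2 for $\tau<1$.* Given $K$, put $\lambda=K+\tau$ and
$$L=\inf\{t\ge0:n(e^t)\ge e^{\lambda t}\},\qquad Y=e^{\lambda L}.$$
The infimum is finite because the exponent is infinite. Since $n(e^t)$ vanishes for $t<1$ and is locally bounded, $L\to\infty$ as $K\to\infty$. Right continuity of $n$ gives (3.1).

For $t<L$ we have $n(e^t)\le e^{\lambda t}$. This implies (3.2), and it bounds the integral in (3.3) by $1/(1-\tau)$. ∎

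### 3.2. Convex Barrier

*Proof of Lemma 3.2 for $\tau>1$.* Fix $\sigma$ with $\tau<\sigma<\mu$. By the definition of $\mu$ and the inequality $N(er)\ge n(r)$, the ratio $\log X(e^t)/t^\sigma$ is unbounded above as $t\to\infty$. For $B\ge1$ let $\psi(t)=Bt^\sigma$ and
$$L=\inf\{t\ge0:X(e^t)\ge e^{\psi(t)}\},\qquad Y=e^{\psi(L)},\qquad\kappa=BL^{\sigma-1},\qquad K=\lfloor\kappa\rfloor .$$
As $B\to\infty$, we have $L\to\infty$ and $K\to\infty$. Moreover
$$L\le(K+1)^{1/(\sigma-1)}.\tag{3.4}$$
Since $\psi(L)=\kappa L$, property (3.1) follows from right continuity of $n$ and continuity of $N$. For $t<L$ we have $X(e^t)\le e^{\psi(t)}\le e^{(K+1)t}$. So the integral in (3.3) is at most $L$, which is $e^{o(K)}$ by (3.4).

It remains to check (3.2). Fix $\delta\in(0,1)$ with $\sigma(1-\delta)^{\sigma-1}\ge\tau$. We distinguish three ranges of $s$.

If $0<s\le\delta L$, then $\psi(L)-\psi(L-s)\ge s\,\psi'((1-\delta)L)\ge\tau\kappa s\ge\lambda s$. Hence $X(e^{L-s})\le Ye^{-\lambda s}$.

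If $\delta L\le s\le L-1$, consider the convex function $\chi(s)=\psi(L-s)-\psi(L)+\kappa s$. At the endpoints,
$$\chi(\delta L)\le-(\tau-1)\kappa\delta L,\qquad\chi(L-1)=B-\kappa=-\kappa(1-L^{1-\sigma}).$$
For large $B$ both values are at most $-\kappa/2$, so $\chi\le-\kappa/2$ on the whole range. Thus $X(e^{L-s})\le Ye^{-Ks}e^{-K/2}$. By (3.4), $e^{-K/2}\le1/(LK^3)$ for large $B$.

If $s>L-1$, then $X(e^{L-s})=0$. ∎

## 4. From Discrete to Continuous

Theorem 3.1(iii) leads to the matrices
$$A_K(\lambda)=\Big(\frac\lambda{\lambda^2-(j-k)^2}\Big)_{0\le j,k\le K},\qquad\lambda>K .$$
The following comparison relates their norms to $\Lambda$ in both directions.

**Proposition 4.1.**

*(i) If $\lambda\ge K+1$, then $\|A_K(\lambda)\|\le\Lambda((K+1)/\lambda)$.*

*(ii) If $0<\tau<1$, then $\|A_K(K+\tau)\|\le\Lambda(1)/\tau$.*

*(iii) If $0<a<1$, then $\liminf_{\lambda\to\infty}\|A_{\lfloor a\lambda\rfloor}(\lambda)\|\ge\Lambda(a)$.*

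*Proof.* **Proof of (i).** Let $v$ be a unit vector with nonnegative entries, and put $\phi=\sqrt\lambda\,v_j$ on $I_j=[j/\lambda,(j+1)/\lambda)$. Then $\int\phi^2=1$. The function $1/(1-t^2)$ is convex on $(-1,1)$, and the mean of $x-y$ over $I_j\times I_k$ is $(j-k)/\lambda$. Jensen's inequality gives
$$\iint_{I_j\times I_k}\frac{\phi(x)\phi(y)}{1-(x-y)^2}\,dx\,dy\ge\frac{\lambda\,v_jv_k}{\lambda^2-(j-k)^2}.$$
Now sum over $j$ and $k$. Since $A_K(\lambda)$ is symmetric with positive entries, such vectors $v$ suffice to compute its norm.

**Proof of (ii).** We have
$$\frac\lambda{\lambda^2-m^2}=\frac12\Big(\frac1{\lambda-m}+\frac1{\lambda+m}\Big),$$
and $K+\tau\pm m\ge\tau(K+1\pm m)$ for $|m|\le K$. Hence $A_K(K+\tau)\le\tau^{-1}A_K(K+1)$ entrywise, and (i) applies.

**Proof of (iii).** Let $\phi\ge0$ be continuous on $[0,a]$ with $\int\phi^2=1$, and take $v_j=\phi(j/\lambda)$. The kernel in (1.1) is continuous on $[0,a]^2$. By convergence of Riemann sums, the Rayleigh quotient of $v$ tends to the double integral in (1.1). The kernel is bounded, so continuous functions $\phi$ suffice in (1.1). ∎

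## 5. From One Circle to the Plane

In this section we construct the functions promised in Section 1.1. The three problems are treated together. Let $(Q,X,C)$ be one of the following triples.

| Case | Assumption | $Q(r,f)$ | $X$ | $C$ |
|---|---|---|---|---|
| A | all $\epsilon_k=1$ | $\log M(r,f)$ | $n$ | $\Lambda(1/\mu)$ |
| B | none | $T(r,f)$ | $n$ | $1/4$ if $\mu=1$, and $0$ if $\mu>1$ |
| C | $\mu>1$ | $T(r,f)$ | $N$ | $(2\mu^2-1)/(2\mu^2-2)$ |

In Case C we take $C=1$ when $\mu=\infty$.

**Theorem 5.1.** *Consider a divisor with infinite exponent and index $\mu$. In each of the three cases there is a meromorphic function $f$ with this divisor such that $\liminf_{r\to\infty}Q(r,f)/X(r)\le C$.*

### 5.1. The Local Step

**Proposition 5.2.** *Assume in addition that all $|a_k|\ge e$. Given $\varepsilon>0$ and $d\ge1$, there are $r>e$ and $F\in\mathcal F(r)$ such that*
$$Q(r,F)\le(C+\varepsilon)X(r),\qquad r^d\le\varepsilon X(r),\qquad|\log F(z)|\le\varepsilon\ \text{ for }|z|\le1/e .$$

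*Proof.* If $\mu=1$, take $\tau<1$ close to $1$. If $\mu>1$, take $\tau\in(1,\mu)$ close to $\mu$, or large if $\mu=\infty$. Let $(r,K,Y)$ run through the sequence of Theorem 3.1. Choose $F\in\mathcal F_K(r)$ by Theorem 2.1 with $\eta=1$, using part (i) in Case A and part (ii) otherwise. Write $u=\log|F(re^{i\theta})|$.

**Size on the circle.** In Case A, Theorem 3.1(iii) gives
$$\log M(r,F)\le Y\big(\|A_K(\lambda)\|+2(K+1)K^{-3}\big)+1 .$$
By Proposition 4.1 and the continuity of $\Lambda$ (Proposition A.1), this is at most $(\Lambda(1)/\tau+o(1))Y$ if $\tau<1$. It is at most $(\Lambda(1/\tau)+o(1))Y$ if $\tau>1$.

In Case B, (1.6) gives $T(r,F)\le\frac12(S_K+S_0+1)$. By Theorem 3.1(iii), $S_0=o(Y)$. The same estimate gives $S_K\le(\frac1{2\tau}+o(1))Y$ if $\tau<1$, and $S_K=o(Y)$ if $\tau>1$.

In Case C, (1.6), Theorem 3.1(iv) and $Y\le N(r)$ give
$$T(r,F)\le\tfrac12\big(S_K+1+N(r)\big)\le\Big(\frac{2\tau^2-1}{2\tau^2-2}+o(1)\Big)N(r).$$

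In all cases $Y\le X(r)$. So for a suitable fixed $\tau$, the first assertion holds far enough along the sequence. The second follows from $X(r)\ge r^K/2$ and $K\to\infty$.

**Size near the origin.** We have $\|u\|_1=O(Y)$. In Case A this follows from $\hat u(0)\ge0$, which gives $\|u\|_1\le2\log M(r,F)$. In Cases B and C it follows from $\|u\|_1\le S_K+1$.

The Taylor coefficients of $\log F$ vanish for $m\le K$. For $m>K$, (1.5) and Theorem 3.1(i), (ii) give
$$|\alpha_m|\le2r^{-m}\big(\|u\|_1+S_m(r)\big)\le m\,e^{o(K)}.$$
Hence for $|z|\le1/e$,
$$|\log F(z)|\le e^{o(K)}\sum_{m>K}me^{-m}\longrightarrow0 .$$
This proves the third assertion. ∎

### 5.2. Gluing

*Proof of Theorem 5.1.* We construct radii $r_j\to\infty$ and functions $f_j\in\mathcal F(r_j)$ such that, for $j\ge0$,
$$|\log(f_{j+1}/f_j)|\le2^{-j}\ \text{ on }|z|\le r_j,\qquad Q(r_{j+1},f_{j+1})\le(C+2^{-j})X(r_{j+1}).\tag{5.1}$$
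Start with $f_0=1$ and $0<r_0<\min_k|a_k|$. Suppose that $r_j$ and $f_j$ are given.

We first insert the finitely many points with $r_j<|a_k|\le e^2r_j$. Let $E_p(w)=(1-w)\exp(w+\dots+w^p/p)$, and let $G$ be the product of the factors $E_p(z/a_k)^{\epsilon_k}$ over these points. For large $p$ we have $|\log G|\le2^{-j-1}$ on $|z|\le r_j$. Fix such a $p$, and put $g=f_jG$ and $R=er_j$. Since $g$ is a rational function times the exponential of a polynomial, and is entire in Case A, there are $C_1,d\ge1$ with
$$Q(Rr,g)\le C_1r^d\qquad(r\ge1).$$

Next consider the divisor formed by the points $a_k/R$ with $|a_k|>e^2r_j$. Its points have modulus greater than $e$. It has infinite exponent and index $\mu$, and its counting function $X'$ satisfies $X'(r)\le X(Rr)$. Apply Proposition 5.2 to it with this $d$ and with $\varepsilon=2^{-j}/(1+C_1)$. With the resulting $r$ and $F$, put
$$r_{j+1}=Rr,\qquad f_{j+1}(z)=g(z)F(z/R).$$
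Then $r_{j+1}>e^2r_j$ and $f_{j+1}\in\mathcal F(r_{j+1})$. The first part of (5.1) holds because $|z/R|\le1/e$ for $|z|\le r_j$, and $\varepsilon\le2^{-j-1}$. The second part follows from
$$Q(r_{j+1},f_{j+1})\le Q(Rr,g)+Q(r,F)\le(C_1\varepsilon+C+\varepsilon)X'(r).$$

By (5.1), for each $j$ the quotients $f_i/f_j$ converge uniformly on $|z|\le r_j$ as $i\to\infty$. The limit has no zeros or poles there, and its logarithm is bounded by $2^{1-j}$. So $f=\lim f_i$ is meromorphic in the plane and has exactly the given divisor. Moreover $Q(r_j,f)\le Q(r_j,f_j)+2^{1-j}$. Therefore $\limsup_jQ(r_j,f)/X(r_j)\le C$. ∎

**Remark 5.3.** The case may be changed from one step of the induction to the next. A single function can therefore satisfy all the applicable bounds at once.

## 6. Construction of Extremal Sequences

It remains to show that the constants cannot be improved. For $t\ge e$ define
$$\psi(t)=t^\mu\quad(1<\mu<\infty),\qquad\psi(t)=t\log\log t\quad(\mu=1).$$
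In both cases $\psi$ is increasing and convex. As $t\to\infty$,
$$\psi(t)/t\to\infty,\qquad t\psi'(t)/\psi(t)\to\mu,\qquad\psi''(t)/\psi'(t)^2\to0 .$$
Let $Z_\mu$ be the sequence of positive numbers with $n(e^t)=\lfloor e^{\psi(t)}\rfloor$ for $t\ge e$, and $n(e^t)=0$ for $t<e$. It has infinite exponent and index $\mu$, and the upper limit defining $\mu$ is a limit.

**Theorem 6.1.** *Let $f$ be any entire function with zero sequence $Z_\mu$. Then:*

*(i) $\liminf_{r\to\infty}\log M(r,f)/n(r)\ge\Lambda(1/\mu)$.*

*(ii) $\delta(0,f)\ge1/(2\mu^2-1)$.*

*(iii) If $\mu=1$, then $\liminf_{r\to\infty}T(r,f)/n(r)\ge1/4$.*

### 6.1. Lower Bounds

*Proof.* Multiplying $f$ by a constant changes none of these quantities, so we assume $f(0)=1$. Then $\log f$ is holomorphic in $|z|<e^e$, and its Taylor coefficients are bounded. Thus in Theorem 2.1(iii) we have
$$\Delta=O(r^K),\tag{6.1}$$
uniformly in $K\ge1$ and $r\ge1$.

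Write $r=e^L$, $Y=e^{\psi(L)}\ge n(r)$ and $\lambda=\psi'(L)$, and let $L\to\infty$. Convexity gives $\psi(L-s)\ge\psi(L)-\lambda s$. By (1.4), for each fixed $A>0$,
$$S_m(r)\ge(1-o(1))\,Y\int_0^A\cosh(ms)\,e^{-\lambda s}\,ds,\tag{6.2}$$
uniformly in $m$. By l'Hôpital's rule,
$$N(r)\le\int_e^Le^{\psi(t)}dt=(1+o(1))\,Y/\lambda.\tag{6.3}$$

**Proof of (i).** Fix $0<a<1/\mu$ and let $K=\lfloor a\lambda\rfloor$. Since $\lambda-K\to\infty$, (6.2) gives
$$S_m(r)\ge(1-o(1))\,Y\,\frac\lambda{\lambda^2-m^2},\qquad\text{uniformly for }|m|\le K.\tag{6.4}$$
We have $r^K\le Y^{a\mu+o(1)}$ with $a\mu<1$. Also $Y\ge e^L$ for large $L$, while $\lambda$ grows at most polynomially in $L$. Hence (6.1) yields $\Delta=o(Y/\lambda)$.

Theorem 2.1(iii), (6.4) and Proposition 4.1(iii) now give
$$\log M(r,f)\ge(1-o(1))\,Y\|A_K(\lambda)\|-o(Y)\ge(\Lambda(a)-o(1))\,Y .$$
Let $a\uparrow1/\mu$ and use the continuity of $\Lambda$.

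**Proof of (ii).** With the same $a$ and $K$, Theorem 2.1(iii), (6.4) and (6.3) give
$$\|\log|f(re^{i\theta})|\|_1\ge\frac{(1-o(1))\,Y}{\lambda(1-a^2)}\ge\frac{1-o(1)}{1-a^2}\,N(r).$$
By (1.6),
$$\limsup_{r\to\infty}\frac{N(r)}{T(r,f)}\le\frac{2(1-a^2)}{2-a^2},\qquad\text{that is,}\qquad\delta(0,f)\ge\frac{a^2}{2-a^2}.$$
Let $a\uparrow1/\mu$.

**Proof of (iii).** Now take $K=\lfloor\log\log L-L^{-1/2}\rfloor$. Then $r^K\le Ye^{-\sqrt L}$, so $\Delta=o(Y)$. Since $\lambda=\log\log L+1/\log L$, we have $\lambda-K\le1+o(1)$. Using $\cosh(Ks)\ge e^{Ks}/2$ in (6.2), we obtain
$$S_K(r)\ge\big(\tfrac12(1-e^{-A})-o(1)\big)Y .$$
By (1.6) and Theorem 2.1(iii),
$$T(r,f)\ge\tfrac12(S_K-\Delta)\ge\big(\tfrac14(1-e^{-A})-o(1)\big)\,n(r).$$
Let $A\to\infty$. ∎

### 6.2. Proof of the Main Theorems

*Proof of Theorems 1.1, 1.2 and 1.3.* Theorem 1.1 follows from Case A of Theorem 5.1 and Theorem 6.1(i). Theorem 1.2 follows from Case B and Theorem 6.1(iii).

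In Theorem 1.3 the lower bound is $0$ when $\mu=1$, so any function with the given divisor will do. For $\mu>1$ we use Case C, together with
$$N(r)=N(r,0,f)+N(r,\infty,f),\qquad\frac{2\mu^2-2}{2\mu^2-1}=1-\frac1{2\mu^2-1}.$$
Sharpness is Theorem 6.1(ii). ∎

## Appendix: Properties of $\Lambda$

We use Schur's test: if a symmetric nonnegative kernel $k$ and a positive function $p$ satisfy $\int k(x,y)p(y)\,dy\le c\,p(x)$, then the associated operator on $L^2$ has norm at most $c$.

**Proposition A.1.**

*(i) $\pi/2\le\Lambda(1)\le\pi/\sqrt3$.*

*(ii) For $0<a<1$ we have $a\le\Lambda(a)\le\frac12\log\frac{1+a}{1-a}$.*

*(iii) $\Lambda$ is nondecreasing and continuous on $[0,1]$.*

*Proof.* **Proof of (i).** Let $p(x)=(x(1-x))^{-1/2}$. We have
$$\frac1{1-(x-y)^2}=\frac12\Big(\frac1{1-x+y}+\frac1{1+x-y}\Big),\qquad\int_0^1\frac{p(y)\,dy}{y+z}=\frac\pi{\sqrt{z(z+1)}}\quad(z>0).$$
Together with $p(1-y)=p(y)$, these give
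$$\frac1{p(x)}\int_0^1\frac{p(y)\,dy}{1-(x-y)^2}=\frac\pi2\Big(\sqrt{\frac x{2-x}}+\sqrt{\frac{1-x}{1+x}}\Big).$$
Put $x=\frac12+t$. Since $(\frac14-t^2)(\frac94-t^2)\le(\frac34-\frac53t^2)^2$, the square of the last bracket satisfies
$$\frac{\frac32+2t^2+2\sqrt{(\frac14-t^2)(\frac94-t^2)}}{\frac94-t^2}\le\frac{3-\frac43t^2}{\frac94-t^2}=\frac43 .$$
Schur's test gives $\Lambda(1)\le\pi/\sqrt3$.

For the lower bound, let $\chi\ge0$ be supported in $(0,\frac12)$, and put $\phi(x)=\chi(x)+\chi(1-x)$. Then $\int\phi^2=2\int\chi^2$. The cross terms alone contribute
$$2\iint\frac{\chi(x)\chi(y)}{(x+y)(2-x-y)}\,dx\,dy\ge\iint\frac{\chi(x)\chi(y)}{x+y}\,dx\,dy$$
to the double integral in (1.1). The constant $\pi$ in Hilbert's integral inequality is sharp, and by scaling it remains sharp on $(0,\frac12)$. Hence $\Lambda(1)\ge\pi/2$.

**Proof of (ii).** The kernel is at least $1$, so a constant $\phi$ gives the lower bound. For the upper bound, apply Schur's test with $p=1$. By convexity of $\operatorname{artanh}$ on $[0,1)$,
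$$\int_0^a\frac{dy}{1-(x-y)^2}=\operatorname{artanh}x+\operatorname{artanh}(a-x)\le\operatorname{artanh}a .$$

**Proof of (iii).** Monotonicity is clear from (1.1). For $a_0<1$ the kernel is bounded on $(0,a_0)^2$. Its restriction to $(0,a)^2$ therefore depends continuously on $a\in[0,a_0]$ in the Hilbert–Schmidt norm. Left continuity at $1$ follows by truncating $\phi$ and applying monotone convergence. ∎
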